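\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,fullpage}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\I}{{\mathbf 1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title{The constant of convex hull peeling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Calder and Smart proved that the convex layers of a large random
  sample in $\R^d$ follow the affine normal flow, at a speed governed
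  by a constant $\alpha_d$, and asked for its value. We answer this
  question asymptotically in the dimension by showing that
  $4\pi e/\alpha_d=d+3\log d+O(\log\log d)$. As a consequence, the
  number of convex layers of $n$ uniform points in a ball, divided by
  $n^{2/(d+1)}$, converges to a limit equal to
  $1-(3+o(1))(\log d)/d$. We also obtain explicit two-sided bounds on
  $\alpha_d$ in each dimension. The proofs use the fact that the
  successive hulls of a Poisson process form a Markov chain, and
  estimate the drift of three functionals of this chain.
\end{abstract}

\maketitle

\section{Introduction}

Convex hull peeling splits a finite subset of $\R^d$ into layers by
removing the vertices of its convex hull, then the vertices of the
hull of the remaining points, and so on. It provides one of the
classical notions of depth for multivariate data, see
\cite{Barnett}. It was shown in \cite{Dalal} that the expected number
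of layers of $n$ uniform points in a ball is of the order
$n^{2/(d+1)}$. Later, \cite{CS} proved that the layers have a limit
shape, described by the affine normal flow. The time scale of the flow
contains a constant $\alpha_d$, which is the same for all bounded
convex domains and all positive continuous densities. For instance,
the number $L_n$ of layers of $n$ independent uniform points in a ball
satisfies
\begin{equation}
  \label{eq:Ln}
  \lim_{n\to\infty}\frac{L_n}{n^{2/(d+1)}}
  =\frac{d+1}{2d}\,\kappa_d^{-2/(d+1)}\alpha_d\quad\text{a.s.},
\end{equation}
where $\kappa_d$ is the volume of the unit ball in $\R^d$.

The determination of $\alpha_d$ is posed as
\cite[Problem~1.4]{CS}, where simulations are reported to suggest that
$\alpha_2=4/3$. The constant comes from a homogenisation argument
which gives no formula for it, see also the discussion in
\cite{RRS}. The limit theorems of \cite{CQ} concern a fixed number of
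outer layers, and the tail estimates of \cite{CS,Dalal} place
$\alpha_d$ between unspecified constants depending on $d$. We are not
aware of earlier explicit bounds, or of a result on the dependence of
$\alpha_d$ on the dimension. This paper solves the problem in the high
dimensional limit. We prove that
\begin{equation}
  \label{eq:main}
  \frac{4\pi e}{\alpha_d}=d+3\log d+O(\log\log d),
\end{equation}
and we give explicit bounds for each $d$, e.g.,
$1.268<\alpha_2<1.691$. We do not find the exact value in any fixed
dimension, and the equality $\alpha_2=4/3$ remains open.

The method can be described as follows. By the spatial strong Markov
property of \cite{LM}, each hull in the peeling of a Poisson process
is a fresh Poisson polytope in the preceding hull. The shape of the
preceding hull is unknown, so we look for functionals whose expected
decrease in one step can be bounded for all convex bodies at once. The
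volume decreases fastest for a ball, and this bounds the speed
$1/\alpha_d$ from above. The mean width decreases slowest for a ball,
which gives a bound from below. The two bounds agree to first order in
$d$. They differ in the second term, because the mean width is
determined by the single farthest point in each direction, while a
facet involves $d$ points. To close the gap, we introduce a modified
mean width which discounts spikes of small volume. Its drift is
controlled by an estimate for the volume of a cap of a Poisson
polytope in an arbitrary convex body.

The paper is arranged in the following way. In
Section~\ref{sec:chain} we describe the peeling chain and relate
$\alpha_d$ to the drift of its functionals. Section~\ref{sec:caps} is
deterministic and contains an inequality for the caps of a convex
body. The explicit bounds are derived in Section~\ref{sec:fixed}, and
\eqref{eq:main} is proved in Section~\ref{sec:high}. The proof of the
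cap volume estimate is the most technical part, and is given in the
supplement at the end of the paper.

\section{The peeling chain}
\label{sec:chain}

\subsection{Basic properties}

Let $d\geq2$, and denote
\begin{displaymath}
  k:=d-1,\qquad \gamma:=\frac{2}{d+1},\qquad p:=\frac{2d}{d+1}.
\end{displaymath}
We write $B$ for the unit ball in $\R^d$, $\sigma$ for the uniform
probability measure on the unit sphere, $|K|$ for the volume of a set
$K$, and $h_K$ for its support function. The letters $c$ and $C$ stand
for positive absolute constants, which may differ between occurrences.

Let $\eta$ be a Poisson process on $\R^d$ of unit intensity. For a
compact convex set $K$, define the \emph{Poisson polytope}
\begin{displaymath}
  P_K:=\conv(\eta\cap\inte K).
\end{displaymath}
Given $r>0$, the \emph{peeling chain} is defined by $K_0:=rB$ and
$K_{j+1}:=P_{K_j}$ for $j\geq0$.

Conditionally on the convex hull of a finite Poisson process, the
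points in the interior of the hull form a Poisson process with the
original intensity, see \cite[Theorem~3.2, Example~3.4]{LM} and, in
the homogeneous case, \cite{BR}. By induction, given $K_0,\dots,K_j$,
the restriction of $\eta$ to $\inte K_j$ is a Poisson process of unit
intensity. Hence, for each measurable $\Psi\geq0$,
\begin{equation}
  \label{eq:markov}
  \BE\big[\Psi(K_{j+1})\mid K_0,\dots,K_j\big]
  =\BE\Psi(P_K)\big|_{K=K_j}\quad\text{a.s.}
\end{equation}

The constant $\alpha_d\in(0,\infty)$ is characterised by
\cite[Theorem~1.2]{CS}. For the ball, this theorem states that
\begin{displaymath}
  \sup_{x\in B}\Big|r^{-p}\sum_{j\geq1}\I\{rx\in\inte K_j\}
  -\frac{\alpha_d}{p}\big(1-\|x\|^p\big)\Big|\to0
  \quad\text{in probability as } r\to\infty.
\end{displaymath}
Thus, if $0<\delta<\alpha_d/p$ and $J:=\lfloor\delta r^p\rfloor$, then
\begin{equation}
  \label{eq:shape}
  r^{-1}K_J\to\lambda_\delta B,\qquad
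  \lambda_\delta:=(1-p\delta/\alpha_d)^{1/p},
\end{equation}
in probability with respect to the Hausdorff metric. Note that
$(1-\lambda_\delta)/\delta\to1/\alpha_d$ as $\delta\downarrow0$.

\subsection{A drift criterion}

Call a convex body $K$ \emph{admissible} if
$\frac r2B\subset K\subset rB$. In the following lemma the dimension
is fixed.

\begin{lemma}
  \label{lemma:drift}
  For each $r$, let $\Psi_r\geq0$ be a measurable function on the
  compact convex subsets of $rB$, including the empty set, which is
  increasing with respect to inclusion. Assume that
  $\Psi_r(\lambda rB)/r\to\lambda$ as $r\to\infty$ for each
  $\lambda\in(0,1]$. If $b>0$ is such that
  \begin{displaymath}
    \Psi_r(K)-\BE\Psi_r(P_K)\geq b\,r^{1-p}
  \end{displaymath}
  for all sufficiently large $r$ and all admissible $K$, then
  $1/\alpha_d\geq b$.
\end{lemma}
\begin{proof}
  Choose $\delta$ so small that $\lambda_\delta>1/2$. The sequence
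  $\Psi_r(K_j)$ is decreasing, and all $K_j$ with $j\leq J$ are
  admissible if $K_J$ is. By \eqref{eq:markov},
  \begin{displaymath}
    \Psi_r(rB)-\BE\Psi_r(K_J)\geq
    J\,b\,r^{1-p}\,\BP\big(\tfrac r2B\subset K_J\big).
  \end{displaymath}
  Divide by $r$ and let $r\to\infty$. By \eqref{eq:shape},
  monotonicity and bounded convergence,
  $1-\lambda_\delta\geq b\delta$. It remains to let
  $\delta\downarrow0$.
\end{proof}

\section{Caps of a convex body}
\label{sec:caps}

Let $K\subset rB$ be a convex body. For a unit vector $u$ and
$t\in\R$, let $H(u,t):=\{x:\langle x,u\rangle\geq t\}$. For
$0<w<|K|$, define $t(u,w)$ by
\begin{displaymath}
  \big|K\cap H(u,t(u,w))\big|=w,
\end{displaymath}
and let $t(u,0):=h_K(u)$. The \emph{base} of this cap is the section
of $K$ by the boundary of $H(u,t(u,w))$. Denote by $A=A(u,w)$ the
$k$-dimensional volume of the base, and by $\Sigma=\Sigma(u,w)$ the
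covariance operator on $u^\perp$ of the uniform distribution on it.
Then
\begin{equation}
  \label{eq:t}
  t(u,w)=h_K(u)-\int_0^w\frac{dw'}{A(u,w')}.
\end{equation}
Further, define
\begin{displaymath}
  \tau:=\frac wA,\qquad
  \rho:=\frac{(\det\Sigma)^{1/k}}{r\tau},\qquad
  \Lambda:=(d+1)\Big(\frac{\kappa_k}{A}\Big)^{2/k}(\det\Sigma)^{1/k}.
\end{displaymath}
The number $\Lambda$ is the squared ratio of the isotropic constants
of the base and of the $k$-dimensional ball. Ellipsoids minimise the
isotropic constant, and their isotropic constants are bounded away
from zero, see \cite{BGVV}. By \cite{Klartag}, the isotropic constant
of a convex body in $\R^k$ is at most $C\sqrt{\log(k+1)}$. Therefore,
\begin{equation}
  \label{eq:Lambda}
  1\leq\Lambda\leq C\log d.
\end{equation}

We compare $K$ with the paraboloid that osculates $rB$. A cap of
height $x$ of this paraboloid has the volume
\begin{equation}
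  \label{eq:inverse}
  \phi^{-1}(x):=\gamma\kappa_k\,x\,(2rx)^{k/2},
\end{equation}
so that the height of a cap of volume $w$ is
\begin{displaymath}
  \phi(w)=\beta_d\,w^\gamma r^{1-p},\qquad
  \beta_d:=\frac12\Big(\frac{d+1}{\kappa_{d-1}}\Big)^{\gamma}.
\end{displaymath}
Eliminating $\det\Sigma$ from the definitions of $\rho$ and $\Lambda$
gives
$\tau^{1+2/k}=\Lambda(w/\kappa_k)^{2/k}/((d+1)r\rho)$, that is,
\begin{equation}
  \label{eq:tau}
  \tau=\gamma\,\phi(w)\,(\Lambda/\rho)^{k/(d+1)}.
\end{equation}
Since $\gamma\phi(w)=w\phi'(w)$, $\Lambda\geq1$, and the function
$x\mapsto x^{-1/(d+1)}$ lies above its tangent at one,
\begin{equation}
  \label{eq:pointwise}
  \frac{1}{A(u,w)}\geq\phi'(w)\Big(1+\frac{1-\rho(u,w)^k}{d+1}\Big).
\end{equation}

The next result shows that the correction term in
\eqref{eq:pointwise} is nonnegative on average. It relies on Dupin's
formula for the curvature of the surface of cap centroids, see
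\cite{Ryabogin}, whose short derivation we include. The body $M$ in
the proof is the Ulam floating body of \cite{HSW}. It has recently
been applied to random polytopes in \cite{Aiger,PT}.

\begin{lemma}
  \label{lemma:dupin}
  For each $w\in(0,|K|)$, we have
  $\int\rho(u,w)^k\,\sigma(du)\leq1$.
\end{lemma}
\begin{proof}
  Let $M\subset K$ be the compact convex set of all points
  $w^{-1}\int_Kxf(x)\,dx$, where $0\leq f\leq1$ and
  $\int_Kf(x)\,dx=w$. For $\xi\neq0$, the unique maximiser of
  $\langle\cdot,\xi\rangle$ on $M$ is the centroid $q(\xi)$ of the cap
  of volume $w$ in direction $\xi$. Thus, $\nabla h_M=q$.

  The volume and the first moment of
  $K\cap\{x:\langle x,\xi\rangle\geq t\}$ are continuously
  differentiable in $(\xi,t)$ as long as the cutting hyperplane meets
  $\inte K$. If $(\xi,t)$ moves from $(u,t(u,w))$ with velocity
  $(\zeta,t')$, where $\zeta\in u^\perp$, then the integral of an
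  affine function $f$ over the cap changes at the rate
  $\int f(x)(\langle x,\zeta\rangle-t')\,dx$, the integral being taken
  over the base. The volume stays equal to $w$ for
  $t'=\langle\bar x,\zeta\rangle$, where $\bar x$ is the centroid of
  the base. Hence, the derivative of $q$ at $u$ in direction $\zeta$
  is $w^{-1}A\Sigma\zeta=\Sigma\zeta/\tau$.

  It follows that $h_M$ is twice continuously differentiable outside
  the origin, with Hessian $\Sigma/\tau$ on $u^\perp$. By
  \cite[Section~2.5]{Schneider}, the surface area of $M$ equals
  $d\kappa_d\int\det(\Sigma/\tau)\,d\sigma$. Since $M\subset rB$, this
  is at most $d\kappa_dr^k$.
\end{proof}

\section{Bounds in a fixed dimension}
\label{sec:fixed}

Denote
\begin{displaymath}
  \nu_d:=\frac{d+1}{d+3}\,\frac{\Gamma(d+1+\gamma)}{d!}\,\beta_d.
\end{displaymath}
This is the constant in the classical formula for the volume missed by
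a random polytope, see \cite{Schutt,Wieacker}. In the Poisson setting
the formula reads
\begin{equation}
  \label{eq:wieacker}
  \BE|rB\setminus P_{rB}|\sim\nu_d\,d\kappa_d\,r^{d-p}
  \quad\text{as } r\to\infty.
\end{equation}

\begin{theorem}
  \label{th:fixed}
  For each $d\geq2$,
  \begin{equation}
    \label{eq:fixed}
    \Gamma(1+\gamma)\,\beta_d\leq\frac{1}{\alpha_d}\leq\nu_d.
  \end{equation}
\end{theorem}
\begin{proof}
  Let $m(x)$ be the expected volume missed by the Poisson polytope in
  a ball of volume $x$. By \cite{Groemer}, balls minimise the expected
  volume of the convex hull of $n$ uniform points among convex bodies
  of the same volume. Averaging over the Poisson number of points, we
  obtain $\BE|K\setminus P_K|\leq m(|K|)$ for each compact convex $K$.
  By \eqref{eq:markov},
  \begin{displaymath}
    \kappa_dr^d-\BE|K_J|\leq J\sup_{x\leq\kappa_dr^d}m(x).
  \end{displaymath}
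  Since $m(x)\leq x$, the supremum has the asymptotics
  \eqref{eq:wieacker}. Dividing by $\kappa_dr^d$ and using
  \eqref{eq:shape} yields $1-\lambda_\delta^d\leq d\nu_d\delta$. The
  upper bound follows by letting $\delta\downarrow0$.

  For the lower bound, let $\Psi_r(K):=\int h_K^+\,d\sigma$, where
  $h_K^+:=\max(h_K,0)$ and $h_\varnothing^+:=0$. Fix $W>0$. If $r$ is
  large and $K$ is admissible, then $t(u,W)\geq0$ for all $u$. The cap
  of volume $w$ in direction $u$ contains no point of $\eta$ with
  probability $e^{-w}$. Hence, by \eqref{eq:t},
  \begin{displaymath}
    h_K(u)-\BE h^+_{P_K}(u)\geq\int_0^W\frac{e^{-w}}{A(u,w)}\,dw.
  \end{displaymath}
  Integrating over $u$ and applying \eqref{eq:pointwise} and
  Lemma~\ref{lemma:dupin}, we find that
  \begin{displaymath}
    \Psi_r(K)-\BE\Psi_r(P_K)\geq\int_0^We^{-w}\phi'(w)\,dw
    =r^{1-p}\beta_d\int_0^W\gamma w^{\gamma-1}e^{-w}\,dw.
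  \end{displaymath}
  Apply Lemma~\ref{lemma:drift} and let $W\to\infty$.
\end{proof}

\begin{example}
  If $d=2$, then the two bounds in \eqref{eq:fixed} are
  $\frac12(3/2)^{2/3}\Gamma(5/3)$ and $(2/3)^{1/3}\Gamma(5/3)$, so
  that $1.268<\alpha_2<1.691$. This agrees with the numerical value
  from \cite{CS}. If $d=3$, then $\beta_3=\pi^{-1/2}$ and
  $48/35\leq\alpha_3\leq2$.
\end{example}

By Stirling's formula,
\begin{equation}
  \label{eq:stirling}
  \log\beta_d=\log\frac{d}{4\pi e}+\frac{\log d}{d}+O(1/d),\qquad
  \log\frac{\nu_d}{\beta_d}=\frac{2\log d}{d}+O(1/d).
\end{equation}
Thus, Theorem~\ref{th:fixed} places $4\pi e/\alpha_d$ between
$d+\log d-C$ and $d+3\log d+C$. We show next that the upper bound has
the correct second term.

\section{High dimensions}
\label{sec:high}

In this section and in the supplement, $d$ is assumed to exceed a
sufficiently large absolute constant. Denote
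\begin{displaymath}
  \ell:=\log d,\qquad \eps:=\ell^{-2},\qquad
  v:=d\,\ell^{-5},\qquad s:=3\ell.
\end{displaymath}
The following result bounds the part of a Poisson polytope which lies
in a cap slightly deeper than the cap of volume $v$. It is proved in
the supplement.

\begin{proposition}
  \label{prop:cap}
  Let $K$ be a convex body with $|K|\geq2v$, and let $u$ be a unit
  vector. Let $t_0:=t(u,v)$, and evaluate $\tau$ and $\Sigma$ at
  $(u,v)$. Then, with probability at least $1-3/d$, the set
  $Q:=P_K\cap H(u,t_0-s\tau)$ satisfies
  \begin{equation}
    \label{eq:cap}
    |Q|\leq\tau\sqrt{\det\Sigma}\;\kappa_k\,(2s)^{k/2}e^{2\eps k}.
  \end{equation}
\end{proposition}

For a compact convex set $K\subset rB$, define
\begin{equation}
  \label{eq:theta}
  \theta_K(u):=\inf\Big\{t+\phi\big(|K\cap H(u,t)|\big):\;
  t\geq0,\;|K\cap H(u,t)|\leq v\Big\}.
\end{equation}
In words, a small cap of $K$ is replaced by a cap of the paraboloid
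with the same volume, and the height of its top is recorded. The
infimum may be taken over rational $t$, so that $\theta$ is
measurable. Clearly, $0\leq\theta_K\leq h_K^+$, and $\theta_K$ is
increasing in $K$.

\begin{theorem}
  \label{th:high}
  There is an absolute constant $C$ such that, for all $d\geq3$,
  \begin{displaymath}
    -10\log\log d-C\leq\frac{4\pi e}{\alpha_d}-d-3\log d\leq C.
  \end{displaymath}
\end{theorem}
\begin{proof}
  The upper bound follows from Theorem~\ref{th:fixed} and
  \eqref{eq:stirling}. It suffices to prove the lower bound for large
  $d$. We apply Lemma~\ref{lemma:drift} to
  $\Psi_r(K):=\int\theta_K\,d\sigma$. For $K=\lambda rB$, we have
  $t(u,v)\leq\theta_K(u)\leq\lambda r$, so that
  $\Psi_r(\lambda rB)/r\to\lambda$.

  Let $r$ be so large that $|\frac r2B|>2ve^s$, and let $K$ be
  admissible. Fix $u$, and write $t_0:=t(u,v)$. Then $t_0>0$ and
  \begin{displaymath}
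    \theta_K(u)=\min_{0\leq w\leq v}\big(t(u,w)+\phi(w)\big).
  \end{displaymath}
  By \eqref{eq:t} and \eqref{eq:pointwise},
  $t(u,w)-t_0\geq\phi(v)-\phi(w)-R(u)$ for all $w\in[0,v]$, where
  \begin{displaymath}
    R(u):=\frac{1}{d+1}\int_0^v\rho(u,w)^k\phi'(w)\,dw.
  \end{displaymath}
  Together with Lemma~\ref{lemma:dupin}, this gives
  \begin{equation}
    \label{eq:before}
    \theta_K(u)\geq t_0+\phi(v)-R(u),\qquad
    \int R\,d\sigma\leq\frac{\phi(v)}{d+1}.
  \end{equation}

  Next, we bound $\theta_{P_K}(u)$ from above. From now on $\tau$,
  $\rho$ and $\Lambda$ are evaluated at $(u,v)$. Let $U$ be the set of
  all $u$ with $\rho\leq1+\eps$. By Lemma~\ref{lemma:dupin} and
  Markov's inequality, $\sigma(U)\geq1-(1+\eps)^{-k}\geq1-1/d$. Take
  $u\in U$, and assume that \eqref{eq:cap} holds.

  We first check that the level $t_0-s\tau$ is allowed in the
  definition of $\theta_{P_K}(u)$. The function
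  $t\mapsto|K\cap H(u,t)|$ is log-concave, with logarithmic derivative
  $-1/\tau$ at $t_0$. Hence,
  $|K\cap H(u,t_0-s\tau)|\leq ve^s<\frac12|\frac r2B|$, which implies
  that $t_0-s\tau>0$. Furthermore,
  $\tau\kappa_k\sqrt{\det\Sigma}=v(\Lambda/(d+1))^{k/2}$, so that
  \eqref{eq:cap} and \eqref{eq:Lambda} yield
  \begin{displaymath}
    |Q|\leq v\,(C\ell^2/d)^{k/2}\leq v.
  \end{displaymath}

  Let $\bar\rho:=\max(\rho,1/2)$. Since $\det\Sigma=(r\tau\rho)^k$,
  inequality \eqref{eq:cap} also implies that
  $|Q|\leq\tau\kappa_k(2rs\tau\bar\rho e^{4\eps})^{k/2}$. By
  \eqref{eq:inverse},
  \begin{displaymath}
    \phi^{-1}\big(s\tau\bar\rho e^{5\eps}\big)
    \geq\gamma s\bar\rho\,e^{\eps k/2}\,|Q|\geq|Q|.
  \end{displaymath}
  Therefore,
  \begin{displaymath}
    \theta_{P_K}(u)\leq t_0-s\tau+\phi(|Q|)
    \leq t_0+s\tau\big(\bar\rho e^{5\eps}-1\big).
  \end{displaymath}
  If $\rho\leq1/2$, then the last summand is negative. Otherwise it is
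  at most $7\eps s\tau$, and $\tau\leq C\ell\phi(v)/d$ by
  \eqref{eq:tau} and \eqref{eq:Lambda}. As $\eps s\ell=3$, we have in
  both cases
  \begin{equation}
    \label{eq:after}
    \theta_{P_K}(u)\leq t_0+C\phi(v)/d.
  \end{equation}

  The difference $\theta_K(u)-\theta_{P_K}(u)$ is always nonnegative.
  By \eqref{eq:before}, \eqref{eq:after} and
  Proposition~\ref{prop:cap}, its expectation is at least
  $(1-C/d)\phi(v)-R(u)$ for $u\in U$. Integration over $u$ gives
  \begin{displaymath}
    \Psi_r(K)-\BE\Psi_r(P_K)\geq(1-C/d)\phi(v)
    =(1-C/d)\beta_dv^\gamma r^{1-p}.
  \end{displaymath}
  By Lemma~\ref{lemma:drift} and \eqref{eq:stirling},
  \begin{displaymath}
    \frac{4\pi e}{\alpha_d}\geq
    d\exp\Big[\frac{3\ell-10\log\ell-C}{d}\Big]
    \geq d+3\ell-10\log\ell-C.\qedhere
  \end{displaymath}
\end{proof}

Formula \eqref{eq:Ln} follows from \cite[Corollary~1.3]{CS}. Since
$\kappa_d^{-\gamma}=(1+O(1/d))\,d/(2\pi e)$, we obtain the following
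result.

\begin{corollary}
  The number $L_n$ of convex layers of $n$ independent uniform points
  in the $d$-dimensional ball almost surely satisfies
  \begin{displaymath}
    \lim_{n\to\infty}\frac{L_n}{n^{2/(d+1)}}
    =1-\frac{3\log d}{d}+O\Big(\frac{\log\log d}{d}\Big).
  \end{displaymath}
\end{corollary}

\begin{remark}
  By the Mecke equation, the left-hand side of \eqref{eq:wieacker} is
  the expected number of points in the first layer. In view of
  \eqref{eq:shape}, the average size of the first $\delta r^p$ layers
  is given, for small $\delta$, by the same expression with
  $1/\alpha_d$ in place of $\nu_d$. The simulations in \cite{CS}
  indicate that the first layer is larger than the following ones.
  Theorems~\ref{th:fixed} and~\ref{th:high} show that the ratio
  $\alpha_d\nu_d$ is always at least one, and that it is at most
  $1+O((\log\log d)/d)$.
\end{remark}

\section*{Supplementary material}

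\setcounter{equation}{0}
\setcounter{proposition}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\theproposition}{S\arabic{proposition}}

\subsection*{Proof of Proposition~\ref{prop:cap}}

We bound the volume of $Q$ by showing that a set contained in a
multiple of its polar has a large Gaussian measure. For polytopes with
few vertices in a Euclidean ball, this way of combining \v{S}id\'ak's
lemma with the Blaschke--Santal\'o inequality goes back to
\cite{Gluskin}. Here the points have to be weighted according to their
heights, and a suitable Euclidean structure has to be found first. The
following known results will be used.

\begin{enumerate}
\item[(A1)] A log-concave probability measure on $\R^k$ with
  covariance at most $C$ times the identity satisfies the Poincar\'e
  inequality with constant $C'\log k$, see \cite{Klartag}. By
  \cite{GM}, a $1$-Lipschitz function then deviates from its median by
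  more than $b$ with probability at most $C''e^{-cb/\sqrt\ell}$.
\item[(A2)] A log-concave density on $\R^2$ with mean zero and
  identity covariance is bounded by $Ce^{-c\|x\|}$, see, e.g.,
  \cite{BGVV}.
\item[(A3)] If $\xi$ is a centred Gaussian vector, $G$ is an
  origin-symmetric convex set, and $T_1,\dots,T_n$ are
  origin-symmetric slabs, then
  $\BP(\xi\in G\cap T_1\cap\dots\cap T_n)\geq
  \BP(\xi\in G)\prod_i\BP(\xi\in T_i)$, see \cite{Khatri,Sidak}.
\item[(A4)] The polar $D^\circ$ of a closed origin-symmetric convex
  set $D\subset\R^k$ of positive volume satisfies
  $|D^\circ|\leq\kappa_k^2/|D|$, see \cite{Schneider}.
\end{enumerate}

Define the height of $x\in\R^d$ as
$y(x):=(\langle x,u\rangle-t_0)/\tau$. Let $N(y)$ be the volume of the
part of $K$ with height at least $y$, and let $a:=-N'$. Then
$N(0)=a(0)=v$. By the Brunn--Minkowski inequality, $N$ and $|K|-N$ are
log-concave. Since $|K|\geq2v$, it follows that
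\begin{equation}
  \label{eq:N}
  N(y)\leq ve^{-y}\;\;(y\in\R),\qquad
  a(y)\leq ve^{-y}\;\;(y\leq0),\qquad
  a(y)\leq2v\;\;(y\geq0).
\end{equation}
In particular, $N(1/8)-N(1)\geq(3/4-1/e)v$. Consider the log-concave
probability measure
\begin{displaymath}
  \mu(dx):=Z^{-1}e^{-2|y(x)|}\I\{x\in K\}\,dx.
\end{displaymath}
The above estimates show that $cv\leq Z\leq2v$ and
$\mu(1/8\leq y\leq1)\geq c$. The density of $y$ under $\mu$ is bounded
by $Ce^{-|y|}$, and is at least $1/2$ at zero. Hence, the mean of $y$
is bounded, and its variance lies between $c$ and $C$.

Identify $u^\perp$ with $\R^k$, let $\pi$ be the orthogonal projection
onto it, and let $\bar x$ be the centroid of the base $K\cap\{y=0\}$.
Choose $b_0\in\R^k$ such that $\pi(x)-y(x)b_0$ is uncorrelated with
$y(x)$ under $\mu$, and define
\begin{displaymath}
  z(x):=\Sigma^{-1/2}\big(\pi(x-\bar x)-y(x)b_0\big).
\end{displaymath}
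Then $(z,y)$ are affine coordinates with
\begin{equation}
  \label{eq:jacobian}
  dx=\tau\sqrt{\det\Sigma}\,dz\,dy.
\end{equation}
Under the uniform distribution on the base, which is the conditional
distribution of $\mu$ given $y=0$, the vector $z$ has mean zero and
identity covariance.

\begin{lemma}
  \label{lemma:norms}
  We have $\int\langle z,\vartheta\rangle^2\,d\mu\leq C$ for all unit
  vectors $\vartheta\in\R^k$, and
  \begin{equation}
    \label{eq:norms}
    \mu\big(\|z\|\geq\sqrt d+\ell b\big)\leq e^{-10b},\quad b\geq\ell.
  \end{equation}
\end{lemma}
\begin{proof}
  Let $m_1$ and $m_2$ be the mean and the standard deviation of
  $\langle z,\vartheta\rangle$ under $\mu$, and let
  $Y:=(\langle z,\vartheta\rangle-m_1)/m_2$. The pair $(Y,y)$ is
  log-concave with uncorrelated components. By (A2) and the properties
  of $y$, the conditional density of $Y$ given $y=0$ is bounded by
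  $Ce^{-c|Y|}$. Thus, its variance $m_2^{-2}$ is at least $c$, and its
  mean $-m_1/m_2$ is at most $C$ in absolute value. This proves the
  first statement.

  By Markov's inequality, the set $F$ of points of the base with
  $\|z\|^2\leq d$ has $k$-dimensional volume at least $A/d$. Since
  $\int\|z\|^2d\mu\leq Cd$ and $\mu(1/8\leq y\leq1)\geq c$, there is
  an $x_0\in K$ with $1/8\leq y(x_0)\leq1$ and
  $\|z(x_0)\|\leq C\sqrt d$. The union of the sets
  $(1-\lambda)F+\lambda x_0$ over $\lambda\in[0,1/d]$ is contained in
  $K\cap\{0\leq y\leq1,\ \|z\|\leq\sqrt d+1\}$. Its volume is at least
  \begin{displaymath}
    \tau y(x_0)\int_0^{1/d}(1-\lambda)^k\frac Ad\,d\lambda
    \geq cv/d^2.
  \end{displaymath}
  Hence, $\mu(\|z\|\leq\sqrt d+1)\geq c/d^2$. By the first statement,
  (A1) applies to the distribution of $z$, so that the median of
  $\|z\|$ is at most $\sqrt d+C\ell^{3/2}$. A second application of
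  (A1) bounds the left-hand side of \eqref{eq:norms} by
  $Ce^{-c\sqrt\ell\,b}$, which is at most $e^{-10b}$.
\end{proof}

Let $g$ be a standard Gaussian vector in $\R^k$, and denote
\begin{displaymath}
  \xi:=\varsigma g,\qquad\varsigma^2:=\frac{2s}{(1+\eps)k}.
\end{displaymath}
We write $\BP_g$ for the probability with respect to $g$ alone. The
next lemma deals with all points of $K$ that lie far below the base.

\begin{lemma}
  \label{lemma:deep}
  Let $G$ be the set of all $\zeta\in\R^k$ such that
  $|\langle\zeta,z(x)\rangle|\leq|y(x)|$ for all $x\in K$ with
  $y(x)\leq-d^{0.9}$. Then $\BP_g(\xi\in G)\geq1/2$.
\end{lemma}
\begin{proof}
  Let $f(g):=\mu(|\langle g,z\rangle|\geq d^{0.85})$. By
  \eqref{eq:norms} with $b=\sqrt d$ and the Gaussian tail bound,
  \begin{displaymath}
    \BE f(g)\leq\mu\big(\|z\|\geq2\ell\sqrt d\big)
    +\exp\big[-d^{0.7}/(8\ell^2)\big]\leq2e^{-10\sqrt d}.
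  \end{displaymath}
  Thus, with probability at least $1/2$, we have
  $f(g)<e^{-3\sqrt d}$ and $\|g\|\leq2\sqrt d$. We show that then
  $\xi\in G$.

  Otherwise, there is an $x\in K$ with $T:=-y(x)\geq d^{0.9}$ and
  $|\langle g,z(x)\rangle|>T/\varsigma$. By Lemma~\ref{lemma:norms},
  the set $F:=K\cap\{|\langle g,z\rangle|\leq C\sqrt d\}$ satisfies
  $\mu(F)\geq1/2$ for a suitable $C$. Let
  $\lambda:=d^{0.4}/T\leq d^{-1/2}$ and
  $F':=\lambda x+(1-\lambda)F\subset K$. On $F'$,
  \begin{displaymath}
    |\langle g,z\rangle|\geq d^{0.4}/\varsigma-C\sqrt d\geq d^{0.85}.
  \end{displaymath}
  On the other hand,
  $\mu(F')\geq(1-\lambda)^de^{-2\lambda T}\mu(F)\geq e^{-3\sqrt d}$,
  which is a contradiction.
\end{proof}

We now turn to the Poisson process. For $y\leq2\ell$, define
\begin{displaymath}
  q(y):=\exp\Big[-\frac{(s-y)^2}{4s}\Big]
  +e^{2y}\,\I\{y\leq-d^{1/4}\},
\end{displaymath}
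and note that $q\leq1/2$, since $s-y\geq\ell$. Let $S$ be the sum of
$q(y(x))$ over all $x\in\eta\cap K$ with $y(x)\leq2\ell$. Each of the
following events has probability at least $1-1/d$.

\begin{enumerate}
\item[(E1)] All $x\in\eta\cap K$ satisfy $y(x)\leq2\ell$.
\item[(E2)] All $x\in\eta\cap K$ satisfy
  $\|z(x)\|\leq\sqrt d+\ell(\ell+|y(x)|)$.
\item[(E3)] $S\leq\eps^2k/16$.
\end{enumerate}

Indeed, the expected number of points violating (E1) is
$N(2\ell)\leq v/d^2$. By \eqref{eq:norms}, the expected number of
points violating (E2) is at most
\begin{displaymath}
  Z\sum_{j\geq0}e^{2j+2}e^{-10(\ell+j)}\leq Cvd^{-10}.
\end{displaymath}
For (E3), use \eqref{eq:N} and the identity
$(s-y)^2/(4s)+y=(s+y)^2/(4s)$ to obtain
\begin{displaymath}
  \BE S\leq N(0)+v\int_{-\infty}^0q(y)e^{-y}\,dy
  \leq v\big(2+\sqrt{4\pi s}\big)\leq Cd\ell^{-9/2}.
\end{displaymath}
The formula for the Laplace functional of $\eta$ gives
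$\BE e^S\leq e^{2\BE S}$. Since $\eps^2=\ell^{-4}$, Markov's
inequality yields the claim.

Fix a realisation of $\eta$ which satisfies (E1)--(E3), and consider
the closed origin-symmetric convex set
\begin{displaymath}
  D:=\big\{\zeta\in\R^k:\;|\langle\zeta,z(x)\rangle|\leq s-y(x)
  \;\text{ for all }x\in\eta\cap K\big\}.
\end{displaymath}
The constraints with $y(x)\leq-d^{0.9}$ hold for all $\zeta\in G$.
For any other $x\in\eta\cap K$, with coordinates $(z,y)$, we claim
that
\begin{equation}
  \label{eq:slab}
  \BP_g\big(|\langle\xi,z\rangle|>s-y\big)
  \leq\exp\Big[-\frac{(s-y)^2}{2\varsigma^2\|z\|^2}\Big]\leq q(y).
\end{equation}
The first inequality is the Gaussian tail bound. If $y\geq-d^{1/4}$,
then (E1) and (E2) give $\|z\|^2\leq(1+\eps)k$, so that
$\varsigma^2\|z\|^2\leq2s$. If $-d^{0.9}<y<-d^{1/4}$, then
$\|z\|^2\leq C\ell^2(d+y^2)$ and
\begin{displaymath}
  \frac{(s-y)^2}{2\varsigma^2\|z\|^2}
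  \geq c\,\ell^{-3}\min(y^2,d)\geq2|y|.
\end{displaymath}
This proves \eqref{eq:slab}. By (A3), Lemma~\ref{lemma:deep}, the
inequality $1-q\geq e^{-2q}$ and (E3),
\begin{displaymath}
  \BP_g(\xi\in D)\geq\tfrac12e^{-2S}\geq\tfrac12e^{-\eps^2k/8}.
\end{displaymath}

The lower tail of the chi-square distribution satisfies
$\BP_g(\|g\|^2\leq(1-\eps)k)\leq e^{-\eps^2k/4}$. Thus, the part of
$D$ outside the centred ball of squared radius $(1-\eps)k\varsigma^2$
contains $\xi$ with probability at least $\frac14e^{-\eps^2k/8}$. On
this part, the density of $\xi$ is at most
$(2\pi e\varsigma^2)^{-k/2}e^{\eps k/2}$. Since
$\kappa_k\leq(2\pi e/k)^{k/2}$, we conclude that
\begin{equation}
  \label{eq:D}
  |D|\geq\kappa_k\,(k\varsigma^2)^{k/2}e^{-\eps k}
  =\kappa_k\Big(\frac{2s}{1+\eps}\Big)^{k/2}e^{-\eps k}.
\end{equation}

By convexity, the inequality $|\langle\zeta,z(x)\rangle|\leq s-y(x)$
holds for all $\zeta\in D$ and all $x\in P_K$. Hence, each $x\in Q$
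satisfies $-s\leq y(x)\leq s$ and $z(x)\in2sD^\circ$. By
\eqref{eq:jacobian}, (A4) and \eqref{eq:D},
\begin{displaymath}
  |Q|\leq\tau\sqrt{\det\Sigma}\;2s\,(2s)^k\frac{\kappa_k^2}{|D|}
  \leq\tau\sqrt{\det\Sigma}\;\kappa_k(2s)^{k/2}\,2s\,e^{3\eps k/2}.
\end{displaymath}
As $2s\leq e^{\eps k/2}$, this implies \eqref{eq:cap}. \qed

\begin{thebibliography}{99}

\bibitem{Aiger} D.~Aiger. Monotonicity of expected face numbers of
  random polytopes in $\R^3$. arXiv:2612.05819.

\bibitem{BR} N.~Baldin and M.~Rei{\ss}. Unbiased estimation of the
  volume of a convex body. \emph{Stochastic Process. Appl.} 126
  (2016), 3716--3732.

\bibitem{Barnett} V.~Barnett. The ordering of multivariate data.
  \emph{J. Roy. Statist. Soc. Ser. A} 139 (1976), 318--355.

\bibitem{BGVV} S.~Brazitikos, A.~Giannopoulos, P.~Valettas and
  B.-H.~Vritsiou. \emph{Geometry of Isotropic Convex Bodies}. Amer.
  Math. Soc., Providence, 2014.

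\bibitem{CS} J.~Calder and C.~K.~Smart. The limit shape of convex hull
  peeling. \emph{Duke Math. J.} 169 (2020), 2079--2124. Numbering as
  in arXiv:1805.08278.

\bibitem{CQ} P.~Calka and G.~Quilan. Limit theory for the first layers
  of the random convex hull peeling in the unit ball. \emph{Probab.
  Theory Related Fields} 187 (2023). arXiv:2206.09631.

\bibitem{Dalal} K.~Dalal. Counting the onion. \emph{Random Structures
  Algorithms} 24 (2004), 155--165.

\bibitem{Gluskin} E.~D.~Gluskin. Extremal properties of orthogonal
  parallelepipeds and their applications to the geometry of Banach
  spaces. \emph{Math. USSR-Sb.} 64 (1989), 85--96.

\bibitem{Groemer} H.~Groemer. On the mean value of the volume of a
  random polytope in a convex set. \emph{Arch. Math.} 25 (1974),
  86--90.

\bibitem{GM} M.~Gromov and V.~D.~Milman. A topological application of
  the isoperimetric inequality. \emph{Amer. J. Math.} 105 (1983),
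  843--854.

\bibitem{HSW} H.~Huang, B.~A.~Slomka and E.~M.~Werner. Ulam floating
  bodies. \emph{J. London Math. Soc.} 100 (2019), 425--446.

\bibitem{Khatri} C.~G.~Khatri. On certain inequalities for normal
  distributions and their applications to simultaneous confidence
  bounds. \emph{Ann. Math. Statist.} 38 (1967), 1853--1867.

\bibitem{Klartag} B.~Klartag. Logarithmic bounds for isoperimetry and
  slices of convex sets. \emph{Ars Inven. Anal.} (2023), Paper No.~4.

\bibitem{LM} G.~Last and I.~Molchanov. Poisson hulls.
  \emph{Bernoulli} 31 (2025).

\bibitem{PT} M.~Pafis and N.~Tziotziou. Monotonicity of the expected
  number of vertices of random polytopes in arbitrary dimension.
  arXiv:2612.45548.

\bibitem{RRS} G.~Rote, M.~R\"uber and M.~Saghafian. Grid peeling of
  parabolas. arXiv:2402.15787.

\bibitem{Ryabogin} D.~Ryabogin. On bodies floating in equilibrium in
  every orientation. arXiv:2010.09565.

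\bibitem{Schneider} R.~Schneider. \emph{Convex Bodies: The
  Brunn--Minkowski Theory}. Second edition, Cambridge University
  Press, 2014.

\bibitem{Schutt} C.~Sch\"utt. Random polytopes and affine surface
  area. \emph{Math. Nachr.} 170 (1994), 227--249.

\bibitem{Sidak} Z.~\v{S}id\'ak. Rectangular confidence regions for the
  means of multivariate normal distributions. \emph{J. Amer. Statist.
  Assoc.} 62 (1967), 626--633.

\bibitem{Wieacker} J.~A.~Wieacker. \emph{Einige Probleme der
  polyedrischen Approximation}. Diplomarbeit, Freiburg im Breisgau,
  1978.

\end{thebibliography}

\end{document}
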